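\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\usepackage{thmtools}
\usepackage{thm-restate}

\title{A short proof of the asymptotic bound for the\\
Bermond--Thomassen Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bermond and Thomassen conjectured that minimum out-degree $2k-1$ forces
$k$ disjoint directed cycles in a digraph. Bang-Jensen, Wang and Wang
recently showed that minimum out-degree $2k+O(k^{3/4}\sqrt{\log k})$ is
enough. We give a short proof of their theorem, with smaller constants.
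One averaging argument shows that a vertex-weighted digraph of minimum
out-degree $r$ has a cycle carrying at most a $2/r$ fraction of the
weight, and such cycles are then removed greedily. The only result used
without proof is the Chernoff bound.
\end{abstract}

\noindent{\bf Keywords:} \texttt{Bermond--Thomassen Conjecture, disjoint
cycles, weighted digraphs}

\section{Introduction}

All digraphs in this paper are finite and non-empty and have no parallel
arcs. Cycles and walks are directed, and \emph{disjoint} means
vertex-disjoint. Opposite arcs may occur. Like Alon~\cite{alon}, we also
permit loops: a loop is a cycle of length one and adds one to the
out-degree of its vertex. Our results therefore cover loopless digraphs
as a special case. The minimum out-degree of $D$ is $\delta^+(D)$.

By a theorem of Corr\'adi and Hajnal~\cite{corradi}, minimum degree $2k$
forces $k$ disjoint cycles in an undirected graph on at least $3k$
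vertices. For digraphs, the corresponding problem is to determine the
smallest integer $f(k)$ for which $\delta^+(D)\ge f(k)$ forces $k$
disjoint cycles. A loopless complete digraph of order $2k-1$ shows that
$f(k)\ge2k-1$, and the following conjecture from 1981 says that equality
holds.

\begin{conjecture}[Bermond and Thomassen~\cite{bermond}]
If $k\ge1$ and $\delta^+(D)\ge2k-1$, then $D$ has $k$ disjoint cycles.
\end{conjecture}

The first general upper bound, $f(k)\le(k+1)!$, is due to
Thomassen~\cite{thomassen}. Alon~\cite{alon} obtained the linear bound
$64k$, which Buci\'c~\cite{bucic} lowered to $18k$. The conjecture itself
is known for $k=2$~\cite{thomassen}, for $k=3$~\cite{lichiardopol} and
for tournaments~\cite{tournaments}. It also holds if each cycle may
traverse one arc backwards~\cite{bessy}.

Recently Bang-Jensen, Wang and Wang~\cite{bww} proved that there are
constants $C$ and $K$ with $f(k)\le2k+Ck^{3/4}\sqrt{\log k}$ for all
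$k\ge K$. Their constants are $C=64\sqrt2$ and $K=10^{12}$. We give a
simpler proof of this theorem, in the following form.

\begin{restatable}{theorem}{MainThm}\label{thm:main}
Let $k\ge10^{10}$ be an integer. If a digraph $D$, of any order, satisfies
$$
\delta^+(D)\ge2k+60k^{3/4}\sqrt{\log k},
$$
then $D$ has $k$ disjoint cycles.
\end{restatable}

We keep the plan of~\cite{bww}: bound the order of a counterexample,
prove a weighted estimate by growing a ball, and delete cycles one at a
time from random colour classes while watching a negative power of the
out-degrees. The two main steps become much shorter.

The first is the weighted estimate. In~\cite{bww} it needs separate
reductions to strong digraphs, to weights below $1/2$ and to non-zero
weights, followed by a boundary lemma for balls of radius below $1/2$.
We truncate distances at $1$ and take a radius uniform on the whole
interval $(0,1)$. The estimate is then the sum of two expectations, and
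none of the reductions is needed.

The second is the deletion of cycles. In~\cite{bww}, linear programming
duality supplies a distribution on cycles, and a stopped random process
is compared with a recursively defined sequence of thresholds. We sum the
negative powers into a single potential and use its derivatives as vertex
weights. The weighted estimate then gives the next cycle directly, so
duality, the random process and the thresholds all disappear.

\bigskip
\textbf{Outline of the paper.}
Sections~\ref{sec:notation} and~\ref{sec:prelim} fix notation and record
the Chernoff bound. In Section~\ref{sec:order} we show that a smallest
counterexample has polynomial order. Section~\ref{sec:deletion} contains
the weighted estimate (Lemma~\ref{lem:light}) and the greedy step
(Lemma~\ref{lem:step}). Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:main}.

\section{Notation}\label{sec:notation}

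The out- and in-neighbourhoods of a vertex $v$ in $D$ are $N_D^+(v)$ and
$N_D^-(v)$. We put $d_D^+(v)=|N_D^+(v)|$ and
$d_D^+(v,X)=|N_D^+(v)\cap X|$, and omit the subscript when $D$ is clear.
A digraph is \emph{$r$-out-regular} if all its out-degrees equal $r$. The
subdigraph induced by $X$ is $D[X]$, and $\nu(D)$ is the largest size of
a family of disjoint cycles in $D$. Given vertex weights $y$, we write
$y(X)=\sum_{v\in X}y(v)$ for a set $X$, and $y(H)=y(V(H))$ for a
subdigraph $H$. Logarithms are to base $e$.

\section{Preliminaries}\label{sec:prelim}

Besides elementary calculus, we need only the following estimate; see
\cite[Corollary~2.3]{jlr}.

\begin{lemma}[Chernoff bound]\label{lem:chernoff}
If $Z$ is a binomial random variable with mean $\mu$ and $0<\tau<1$, then
$\mathbb P[|Z-\mu|>\tau\mu]\le2e^{-\tau^2\mu/3}$.
\end{lemma}

\section{The order of a smallest counterexample}\label{sec:order}

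The reduction in this section goes back to Thomassen~\cite{thomassen} and
Alon~\cite{alon}. Since loops are permitted, the contraction needs no
preparation, and a union bound suffices for the final count.

\begin{proposition}\label{prop:order}
Let $r\ge1$ and $k\ge2$ be integers. If some digraph $D$ has
$\delta^+(D)\ge r$ and $\nu(D)<k$, then some such digraph has at most
$k^2r^2/2$ vertices.
\end{proposition}

\begin{proof}
Take such a digraph $D$ of smallest order $n$, and delete arcs to make it
$r$-out-regular. We claim that every in-neighbourhood $N^-(v)$ contains a
cycle.

The set $N^-(v)$ is non-empty, as otherwise $D-v$ would be a smaller
example. If it contains no cycle, then some $u\in N^-(v)$ has no
in-neighbour in $N^-(v)$. Thus no vertex sends arcs to both $u$ and $v$;
in particular, $u\ne v$. Delete $u$ and replace each arc $wu$ by a new
arc $wv$. The resulting digraph is still $r$-out-regular. All new arcs
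end at $v$, so a family of disjoint cycles uses at most one of them, say
$wv$. Replacing this arc by $w\to u\to v$ gives equally many disjoint
cycles in $D$. We have again found a smaller example, which proves the
claim.

Choose $v_1,\ldots,v_k\in V(D)$ independently and uniformly. By the claim
and $\nu(D)<k$, the sets $N^-(v_1),\ldots,N^-(v_k)$ are never pairwise
disjoint. For $i\ne j$, a given vertex lies in $N^-(v_i)\cap N^-(v_j)$
with probability $(r/n)^2$. Hence $1\le\binom k2n(r/n)^2$, and so
$n\le k^2r^2/2$.
\end{proof}

\section{Greedy deletion of cycles}\label{sec:deletion}

We begin with the source of the factor $2$. For loopless digraphs, the
next lemma is the linear programming dual of~\cite[Theorem~5.2]{bww},
and the induction on the inside of a ball is taken from there. For unit
weights, a slightly stronger bound is due to Chv\'atal and
Szemer\'edi~\cite{chvatal}; for other weighted girth estimates,
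see~\cite{hao}. Averaging over the radius of a ball is the standard
region-growing technique, as in~\cite{garg,seymour}.

\begin{lemma}\label{lem:light}
Let $G$ be a digraph with $\delta^+(G)\ge1$, and let $y$ assign
non-negative weights to its vertices. Then $G$ has a cycle $C$ with
$y(C)\le2y(G)/\delta^+(G)$.
\end{lemma}

\begin{proof}
The digraph $G$ has a cycle. If a lightest cycle has weight $0$ we are
done, and otherwise we scale its weight to $1$. So it is enough to prove
the following for all digraphs $G$ with non-negative weights, which we do
by induction on the order:
$$
\text{if no cycle of $G$ has weight less than $1$, then }
\delta^+(G)\le2y(G).
$$

Give a walk $v_0v_1\cdots v_j$ with $j\ge1$ the cost
$y(v_1)+\cdots+y(v_j)$. Let $\rho(a,v)$ be the least cost of such a walk
from $a$ to $v$ if one of cost less than $1$ exists, and let
$\rho(a,v)=1$ otherwise. Every closed walk contains a cycle and so costs
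at least $1$. Hence $\rho(a,a)=1$ and $\rho(a,v)+\rho(v,a)\ge1$ for all
$a,v$. It follows that $\sum_{a,v}y(a)y(v)\rho(a,v)\ge y(G)^2/2$, so we
can fix a vertex $a$ with
\begin{equation}\label{eq:root}
\sum_v y(v)\rho(a,v)\ge y(G)/2.
\end{equation}

Choose $\theta\in(0,1)$ uniformly at random, and put
$$
U=\{v:\rho(a,v)<\theta\},\qquad
S=\{v:\theta\le\rho(a,v)\le\theta+y(v)\}.
$$
If $uv$ is an arc with $u\in U\cup\{a\}$, then
$\rho(a,v)\le\theta+y(v)$, so $v\in U\cup S$. We deduce that, for every
$\theta$,
\begin{equation}\label{eq:ball}
\delta^+(G)\le|S|+2y(U).
\end{equation}
Indeed, if $U$ is empty, then $N^+(a)\subseteq S$. Otherwise the
induction hypothesis applies to $G[U]$, because $a\notin U$. It gives a
vertex of $U$ with at most $2y(U)$ out-neighbours in $U$, and all other
out-neighbours of this vertex lie in $S$.

Now $\mathbb P[v\in S]\le y(v)$, so $\mathbb E|S|\le y(G)$. Also
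$\mathbb P[v\in U]=1-\rho(a,v)$, so $\mathbb E\,y(U)\le y(G)/2$
by~\eqref{eq:root}. Taking expectations in~\eqref{eq:ball} gives
$\delta^+(G)\le2y(G)$.
\end{proof}

For the rest of this section, let $D$ be an $r$-out-regular digraph of
order $n$, where $n\ge r\ge2$. Put
$$
\ell=\log(2n),\qquad t=\lceil\sqrt r\,\rceil,\qquad
q=r^{1/4}\sqrt\ell,\qquad \eta=4q/\sqrt r.
$$
Since $q\ge1$ and $\sqrt r\le t\le\frac32\sqrt r$, we have
\begin{equation}\label{eq:parameters}
2(q+1)/t\le\eta\qquad\text{and}\qquad 3q^2/t\ge2\ell.
\end{equation}
For a subdigraph $H$ of $D$ with $\delta^+(H)\ge1$, define
$$
\sigma(H)=\Bigl(\sum_{v\in V(H)}d_H^+(v)^{-q}\Bigr)^{-1/q}.
$$
This is a smoothed minimum out-degree, and $\sigma(H)\le\delta^+(H)$. We
shall find a cycle whose deletion lowers $\sigma$ by little more than
$2$. The excess over $2$ is absorbed by the convex function
$$
F(s)=(1-\eta)s-6q\sqrt s\qquad(s>0).
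$$
The colouring and the powers $d^+(v)^{-q}$ in the next proof come
from~\cite{bww}. Replacing random choices by greedy control of a
potential is the method of pessimistic estimators, in the form that needs
no fractional solution; see Raghavan~\cite{raghavan} and
Young~\cite{young}.

\begin{lemma}\label{lem:step}
Let $H$ be a subdigraph of $D$ with $\delta^+(H)\ge1$ and
$F(\sigma(H))>0$. Then $H$ has a cycle $C$ such that $H'=H-V(C)$ is
non-empty, $\delta^+(H')\ge1$ and
$$
F(\sigma(H'))\ge F(\sigma(H))-2.
$$
\end{lemma}

\begin{proof}
Write $d(v)=d_H^+(v)$, $s=\sigma(H)$ and $\tau=3q/\sqrt s$. The
assumption $F(s)>0$ says that $\eta+2\tau<1$. In particular,
$F'(s)=1-\eta-\tau>0$.

Give each vertex $u$ of $H$ the weight
$y(u)=\sum_{v\in N_H^-(u)}d(v)^{-q-1}$. Then
\begin{equation}\label{eq:weights}
y(X)=\sum_{v\in V(H)}d_H^+(v,X)\,d(v)^{-q-1}
\quad\text{for all }X\subseteq V(H),
\end{equation}
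and in particular $y(H)=s^{-q}$.

Colour $V(H)$ with $t$ colours, independently and uniformly. For a vertex
$v$ and a colour class $X$, the variable $d_H^+(v,X)$ is binomial with
mean $d(v)/t\ge s/t$. By Lemma~\ref{lem:chernoff}
and~\eqref{eq:parameters}, the inequalities
\begin{equation}\label{eq:colour}
(1-\tau)\,d(v)/t\le d_H^+(v,X)\le(1+\tau)\,d(v)/t
\end{equation}
fail with probability at most $2e^{-3q^2/t}\le2e^{-2\ell}=1/(2n^2)$.
There are at most $nt\le n^2$ pairs $(v,X)$, so some colouring
satisfies~\eqref{eq:colour} for all of them. Let $X$ be its lightest
colour class. Then $X\ne\varnothing$, $y(X)\le s^{-q}/t$ and
$\delta^+(H[X])\ge(1-\tau)s/t>0$. By Lemma~\ref{lem:light}, $H[X]$ has a
cycle $C$ with
\begin{equation}\label{eq:cycle}
y(C)\le\frac{2s^{-q}}{(1-\tau)s}.
\end{equation}

Let $c(v)=d_H^+(v,V(C))$ for $v\in V(H)$. By~\eqref{eq:colour} we have
$c(v)\le2d(v)/t$, and $2/t\le\eta<1$. So every vertex of $H$ has an
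out-neighbour outside $C$. Hence $H'$ is non-empty and
$\delta^+(H')\ge1$. Bernoulli's inequality and~\eqref{eq:parameters} give
$(1-2/t)^{q+1}\ge1-\eta$, so by the mean value theorem
$$
\bigl(d(v)-c(v)\bigr)^{-q}-d(v)^{-q}
\le\frac{q\,c(v)}{\bigl(d(v)-c(v)\bigr)^{q+1}}
\le\frac{q}{1-\eta}\,c(v)\,d(v)^{-q-1}.
$$
Sum this over $v\in V(H)$, and put $b=2/F'(s)$. Using~\eqref{eq:weights},
\eqref{eq:cycle} and $(1-\eta)(1-\tau)\ge F'(s)$, we obtain
$$
\sigma(H')^{-q}\le s^{-q}+\frac{q\,y(C)}{1-\eta}
\le s^{-q}\Bigl(1+\frac{qb}{s}\Bigr)\le s^{-q}e^{qb/s}.
$$
Thus $\sigma(H')\ge se^{-b/s}\ge s-b$. As $F$ is convex and $F'(s)>0$,
$$
F(\sigma(H'))\ge F(s)+F'(s)\bigl(\sigma(H')-s\bigr)
\ge F(s)-bF'(s)=F(s)-2.\qedhere
$$
\end{proof}

\begin{theorem}\label{thm:local}
If $r\ge2$ is an integer and $D$ is a digraph of order $n$ with
$\delta^+(D)\ge r$, then $2\nu(D)\ge r-11r^{3/4}\sqrt{\log(2n)}$.
\end{theorem}

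\begin{proof}
After deleting arcs we may assume that $D$ is $r$-out-regular. Starting
from $H=D$, delete cycles by Lemma~\ref{lem:step} until
$F(\sigma(H))\le0$. The deleted cycles are disjoint, and each lowers
$F(\sigma(H))$ by at most $2$. Hence $2\nu(D)\ge F(\sigma(D))$. Since
$\sigma(D)=rn^{-1/q}$, we have
$r\ge\sigma(D)\ge r(1-\ell/q)=r-q\sqrt r$. Therefore
$$
F(\sigma(D))\ge(r-q\sqrt r)-\eta r-6q\sqrt r=r-11q\sqrt r,
$$
and $q\sqrt r=r^{3/4}\sqrt{\log(2n)}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to combine Proposition~\ref{prop:order} with
Theorem~\ref{thm:local}. For convenience we repeat the statement.

\MainThm*

\begin{proof}
Put $E=k^{3/4}\sqrt{\log k}$ and $r=\lceil2k+60E\rceil$. The ratio $E/k$
decreases for $k\ge10^{10}$ and is less than $1/60$ at $k=10^{10}$, so
$r\le3k$.

If the theorem fails for $k$, then Proposition~\ref{prop:order} gives a
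digraph $D$ with $\delta^+(D)\ge r$ and $\nu(D)<k$ whose order $n$
satisfies $2n\le k^2r^2\le9k^4\le k^5$. Since
$11\cdot3^{3/4}\sqrt5<60$, Theorem~\ref{thm:local} yields
$$
2\nu(D)\ge r-11(3k)^{3/4}\sqrt{5\log k}\ge r-60E\ge2k,
$$
which is a contradiction.
\end{proof}

\section*{Use of AI}

This paper, including its proofs, was written by an AI system.

\begin{thebibliography}{99}

\bibitem{alon}
N.~Alon, Disjoint directed cycles,
\emph{J. Combin. Theory Ser. B} 68 (1996), 167--178.

\bibitem{tournaments}
J.~Bang-Jensen, S.~Bessy and S.~Thomass\'e, Disjoint 3-cycles in
tournaments: a proof of the Bermond--Thomassen conjecture for
tournaments, \emph{J. Graph Theory} 75 (2014), 284--302.

\bibitem{bww}
J.~Bang-Jensen, G.~Wang and Y.~Wang, An asymptotic bound for the
Bermond--Thomassen Conjecture, arXiv:2610.11517 (2026).

\bibitem{bermond}
J.-C.~Bermond and C.~Thomassen, Cycles in digraphs -- a survey,
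\emph{J. Graph Theory} 5 (1981), 1--43.

\bibitem{bessy}
S.~Bessy, M.~Muis, J.-S.~Sereni, R.~Steiner and S.~Wiederrecht,
A relaxation of the Bermond--Thomassen conjecture,
arXiv:2608.12948 (2026).

\bibitem{bucic}
M.~Buci\'c, An improved bound for disjoint directed cycles,
\emph{Discrete Math.} 341 (2018), 2231--2236.

\bibitem{chvatal}
V.~Chv\'atal and E.~Szemer\'edi, Short cycles in directed graphs,
\emph{J. Combin. Theory Ser. B} 35 (1983), 323--327.

\bibitem{corradi}
K.~Corr\'adi and A.~Hajnal, On the maximal number of independent circuits
in a graph, \emph{Acta Math. Acad. Sci. Hungar.} 14 (1963), 423--439.

\bibitem{garg}
N.~Garg, V.~V.~Vazirani and M.~Yannakakis, Approximate max-flow
min-(multi)cut theorems and their applications,
\emph{SIAM J. Comput.} 25 (1996), 235--251.

\bibitem{hao}
Y.~Hao, H.~Lei, J.~Liu and Z.~Xu, A uniform additive bound on rainbow
girth in Aharoni's conjecture, arXiv:2611.39670 (2026).

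\bibitem{jlr}
S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random Graphs},
Wiley, 2000.

\bibitem{lichiardopol}
N.~Lichiardopol, A.~P\'or and J.-S.~Sereni, A step toward the
Bermond--Thomassen conjecture about disjoint cycles in digraphs,
\emph{SIAM J. Discrete Math.} 23 (2009), 979--992.

\bibitem{raghavan}
P.~Raghavan, Probabilistic construction of deterministic algorithms:
approximating packing integer programs,
\emph{J. Comput. System Sci.} 37 (1988), 130--143.

\bibitem{seymour}
P.~D.~Seymour, Packing directed circuits fractionally,
\emph{Combinatorica} 15 (1995), 281--288.

\bibitem{thomassen}
C.~Thomassen, Disjoint cycles in digraphs,
\emph{Combinatorica} 3 (1983), 393--396.

\bibitem{young}
N.~E.~Young, Randomized rounding without solving the linear program,
in \emph{Proc. 6th ACM--SIAM Symposium on Discrete Algorithms} (1995),
170--178.

\end{thebibliography}

\end{document}
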